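\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\br}{\mathrm{br}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}_\mathbb{C}}
\newcommand{\CH}{\mathbb{H}_\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lo}{L^{opt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\Box$\medbreak}

\title[Minimal index of neat subgroups]{On the minimal index of neat subgroups in complex hyperbolic lattice triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deraux found sixteen lattice triangle groups in $PU(2,1)$ with a neat subgroup whose index equals the obvious lower bound, and suspected that there are no others. We give seven more, two of them non-arithmetic. For twenty-one further groups we prove that the bound is not attained, and for eight of these we show that the minimal index is exactly twice the bound. All new subgroups are constructed by hand.
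\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the smallest manifold covers of the orbifolds $\Gamma\backslash\CH^2$, where $\Gamma$ is one of the $62$ lattice triangle groups tabulated by Deraux~\cite{Der}. These are the Mostow groups $\Gamma(p,t)$, and the sporadic groups $\Sc(p,\tau)$ and Thompson groups $\Tc(p,{\bf T})$ of~\cite{DPP}.

We call a lattice neat if it is torsion-free and its parabolic elements are unipotent, so for cocompact lattices this just means torsion-free. We write $m(\Gamma)$ for the minimal index of a neat subgroup of $\Gamma$.

Let $\chi$ be the orbifold Euler characteristic of $\Gamma\backslash\CH^2$, and let $L$ be the least common multiple of the orders of the finite subgroups of $\Gamma$. Finite subgroups act freely on the cosets of a torsion-free subgroup, and the Euler characteristic of a smooth compact ball quotient is divisible by $3$. Hence the index of a torsion-free subgroup is a multiple of
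$$
\Lo=\begin{cases}3L&\text{if $\Gamma$ is cocompact and $L\chi\notin3\Z$,}\\ L&\text{otherwise.}\end{cases}
$$
Following~\cite{Der}, we say that {\bf the obvious lower bound is realized} if $m(\Gamma)=\Lo$.

The analogous bound is always realized for Fuchsian groups, by work of Edmonds, Ewing and Kulkarni~\cite{EEK}. For Kleinian groups it can fail by an arbitrarily large factor~\cite{JR}. The main theorem of~\cite{Der}, proved with Magma, states that it is realized for sixteen lattice triangle groups; the tables of that paper show the same for a seventeenth, $\Gamma(6,2/3)$. The suspicion expressed there is that the bound fails for the other groups, but no case of failure is proved. Our first result shows that the list is longer.

\begin{thm}\label{thm:yes}
The obvious lower bound is realized for $\Gamma(10,3/5)$, $\Gamma(12,7/12)$, $\Gamma(18,5/9)$, $\Gamma(10,4/15)$, $\Gamma(18,2/9)$, $\Gamma(3,1/18)$ and $\Gamma(3,1/30)$.
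\end{thm}

Two of these groups, $\Gamma(10,4/15)$ and $\Gamma(3,1/30)$, are non-arithmetic. In the other direction, we confirm the suspicion for twenty-one groups.

\begin{thm}\label{thm:no}
In each of the following groups, the index of every torsion-free subgroup of finite index is a multiple of $2\Lo$:
\begin{itemize}
\item $\Sc(3,\sigma_1)$, $\Sc(6,\sigma_1)$, $\Sc(6,\bar\sigma_4)$, $\Sc(8,\bar\sigma_4)$, $\Sc(12,\bar\sigma_4)$, $\Sc(4,\sigma_5)$, $\Tc(6,{\bf E}_2)$;
\item $\Gamma(7,9/14)$, $\Gamma(9,11/18)$, $\Gamma(7,13/42)$, $\Gamma(8,7/24)$, $\Gamma(9,5/18)$, $\Gamma(12,1/4)$, $\Gamma(5,1/5)$, $\Gamma(6,1/6)$, $\Gamma(8,1/8)$, $\Gamma(12,1/12)$, $\Gamma(6,0)$, $\Gamma(3,1/12)$, $\Gamma(4,0)$, $\Gamma(3,0)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:twice}
There is a neat subgroup of index $2\Lo$ in $\Gamma(9,11/18)$, $\Gamma(9,5/18)$, $\Gamma(8,1/8)$, $\Gamma(12,1/12)$, $\Gamma(4,0)$, $\Gamma(6,0)$, $\Tc(6,{\bf E}_2)$ and $\Sc(12,\bar\sigma_4)$.
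\end{thm}

\begin{cor}
For the fifteen groups of Theorems~\ref{thm:yes} and~\ref{thm:twice}, the minimal index of a neat subgroup equals the minimal index of a torsion-free subgroup, and it is given in Table~\ref{tab:min}.
\end{cor}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Gamma$ & $\Lo$ & $m(\Gamma)$ & $m(\Gamma)\chi$ & Smallest index given in~\cite{Der}\\
\hline
$\Gamma(10,3/5)$ & 600 & 600 & 15 & 583\,200\\
$\Gamma(12,7/12)$ & 864 & 864 & 21 & 331\,776\\
$\Gamma(18,5/9)$ & 1944 & 1944 & 39 & 3\,779\,136\\
$\Gamma(10,4/15)$ & 1350 & 1350 & 111 & none\\
$\Gamma(18,2/9)$ & 486 & 486 & 39 & none\\
$\Gamma(3,1/18)$ & 1944 & 1944 & 39 & none\\
$\Gamma(3,1/30)$ & 5400 & 5400 & 111 & none\\
\hline
$\Gamma(9,11/18)$ & 972 & 1944 & 48 & 157\,464\\
$\Gamma(9,5/18)$ & 972 & 1944 & 156 & none\\
$\Gamma(8,1/8)$ & 192 & 384 & 36 & 42\,456\,960\\
$\Gamma(12,1/12)$ & 432 & 864 & 84 & 152\,334\,000\,000\\
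$\Gamma(4,0)$ & 192 & 384 & 18 & 16\,512\\
$\Gamma(6,0)$ & 36 & 72 & 6 & 72\\
$\Tc(6,{\bf E}_2)$ & 36 & 72 & 54 & 72\\
$\Sc(12,\bar\sigma_4)$ & 3024 & 6048 & 1326 & 6048\\
\hline
\end{tabular}
\smallskip
\caption{New values of the minimal index. For $\Gamma(10,3/5)$, the discussion of Livn\'e's construction in~\cite{Der} also lists the index 360\,000.}\label{tab:min}
\end{table}

Some of the surfaces involved were known before. The last three subgroups in Table~\ref{tab:min} were found in~\cite{Der}, and only their minimality is new. The case of $\Gamma(10,3/5)$ follows by combining~\cite{Der} with an inclusion due to Sauter~\cite{Sau}. The surfaces with Euler characteristic $111$ are of the kind built by Kharlamov and Kulikov~\cite{KK}, following Hirzebruch~\cite{Hir}. A ball quotient with Euler characteristic $48$, branched over the Hesse arrangement, is given by Akhmedov, Sakall{\i} and Yeung~\cite{ASY}; for $\Gamma(9,11/18)$ we use the same arrangement, but a different cover. The obstruction behind Theorem~\ref{thm:no} adapts the parity condition of~\cite{EEK}, mostly to stabilizers of mirrors.

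We do not reach a complete classification. The seventeen groups that our methods leave undecided are listed in section~\ref{sec:summary}.

\section{Background on lattice triangle groups}

We write $\Z_n=\Z/n\Z$ and $\omega=e^{2\pi i/3}$. The symbol $\br_q(a,b)$ denotes the braid relation $aba\cdots=bab\cdots$ with $q$ factors on each side, and $\Delta(a,b,c)$ denotes the orientation preserving triangle group. The values of $\chi$ and $L$ are taken from~\cite{DPP} and~\cite{Der}.

\subsection{Pairs of complex reflections}\label{sec:pairs}

Let $R,R'$ be complex reflections of angle $2\pi/p$ with unit polar vectors $n,n'$. Suppose that $|e^{2\pi i/p}-1|\,|\langle n,n'\rangle|=2\cos(\pi/q)$, where $q$ is an integer with $1/p+1/q<1/2$. By section~2.3 of~\cite{DPP}, the pair has braid length $q$, and $\langle R,R'\rangle$ has the following structure. Put $\theta=\pi((q-2)p-2q)/p$.
\begin{itemize}
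\item If $q$ is odd, the center is generated by a complex reflection of angle $\theta$, and the quotient by the center is $\Delta(2,p,q)$.
\item If $q$ is even, the center is generated by a complex reflection of angle $\theta/2$, and the quotient by the center is $\Delta(q/2,p,p)$.
\end{itemize}

The group $\Sc(p,\tau)$ is generated by a complex reflection $R_1$ of order $p$ and an element $J$ of order $3$, with $\mathrm{tr}(R_1J)=\tau$. Put $R_2=JR_1J^{-1}$ and $R_3=J^{-1}R_1J$. The number $2\cos(\pi/q)$ equals $|\tau|$ for the pair $(R_1,R_2)$, and $|\tau^2-\bar\tau|$ for the pair $(R_1,R_3^{-1}R_2R_3)$, see section~3 of~\cite{DPP}. This gives $q=4$ and $q=3$ when $\tau=\bar\sigma_4$, and $q=4$ and $q=5$ when $\tau=\sigma_5$. In $\Tc(p,{\bf E}_2)$ the pair $(R_1,R_2)$ has $q=4$.

For $\tau=\sigma_1=-1+i\sqrt2$, the eigenvalues of $R_1J$ are $-1,e^{\pi i/4},e^{3\pi i/4}$, so $R_1J$ has order $8$ in $PU(2,1)$.

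\subsection{Mostow groups}\label{sec:mostow}

We use the Deligne--Mostow description of $\Gamma(p,t)$, see~\cite{DM}, \cite{Mos} and~\cite{Pas}. Define $k,l,d\in\Z\cup\{\infty\}$ by
$$
\frac1k=\frac14-\frac1{2p}+\frac t2,\qquad \frac1l=\frac14-\frac1{2p}-\frac t2,\qquad \frac1d=\frac12-\frac3p.
$$
We also denote $\Gamma(p,t)$ by $G(p,k)$, or by $G(p,l)$.

Let $X$ be the blow-up of $\CP^2$ at the three coordinate vertices and at $(1:1:1)$. The group $S_3$ acts on $X$ by permuting the coordinates $x_1,x_2,x_3$. Remove the six lines $x_i=x_j$, $x_i=0$ and the four exceptional curves. The quotient of the complement by $S_3$ has orbifold fundamental group
$$
M=\langle\,R_1,R_2,A\mid \br_3(R_1,R_2),\ \br_4(R_2,A),\ \br_2(R_1,A),\ (R_1R_2A)^3\,\rangle.
$$
The ten removed curves have four images in $X/S_3$, with the following meridians and weights.
\begin{center}
\begin{tabular}{c|c|c}
Curves in $X$ & Meridian in $X/S_3$ & Weight\\
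\hline
$x_i=x_j$ & $R_1$ (or $R_2$) & $p$\\
$x_i=0$ & $A$ & $k$\\
exceptional, over the vertices & $B=(R_2A)^2$ & $l$\\
exceptional, over $(1:1:1)$ & $Z=(R_1R_2)^3$ & $d$
\end{tabular}
\end{center}
The orbifold $G(p,k)\backslash\CH^2$ is $X/S_3$ with these weights, where curves of negative weight are contracted and curves of infinite weight are removed. Accordingly
$$
G(p,k)=M/\langle\langle R_1^p,\ A^k,\ B^l,\ Z^d\rangle\rangle,
$$
where a relation is omitted if its exponent is negative or infinite.

If $0<d<\infty$, then $Z$ is a complex reflection of order $d$, it is central in $\langle R_1,R_2\rangle$, and $\langle R_1,R_2\rangle/\langle Z\rangle$ acts on its mirror as $\Delta(2,3,p)$. If $0<l<\infty$, then $B$ is a complex reflection of order $l$, it is central in $\langle R_2,A\rangle$, and $\langle R_2,A\rangle/\langle B\rangle\cong\Delta(2,p,k)$.

\subsection{Conjugacy classes of isotropy groups}

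The isotropy groups are the local groups of this orbifold. The maximal ones occur at the contracted curves, at the crossings of the ten curves, and at the isolated fixed points of elements of $S_3$. The crossings form four $S_3$-orbits. A transposition has one isolated fixed point on a curve of each of the last three types. A $3$-cycle fixes $(1:\omega:\bar\omega)$, $(1:\bar\omega:\omega)$ and two points over $(1:1:1)$. This gives the following known list (compare~\cite{Pas} and~\cite{Der}).

\begin{prop}\label{prop:isotropy}
If $G(p,k)$ is cocompact, each of its finite subgroups is conjugate into one of the following groups:
\begin{enumerate}
\item $\langle R_1,A\rangle\cong\Z_p\times\Z_k$, a cyclic group of order $2k$ containing $A$, and $\langle R_1R_2A\rangle\cong\Z_3$;
\item if $l>0$, the groups $\langle R_2,B\rangle\cong\Z_p\times\Z_l$, $\langle A,B\rangle\cong\Z_k\times\Z_l$ and $\langle R_2A\rangle\cong\Z_{2l}$; if $l<0$, the finite group $\langle R_2,A\rangle$;
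\item if $d>0$, the groups $\langle R_1,Z\rangle\cong\Z_p\times\Z_d$, $\langle R_1R_2\rangle\cong\Z_{3d}$ and $\langle R_1R_2R_1\rangle\cong\Z_{2d}$; if $d<0$, the finite group $\langle R_1,R_2\rangle$.
\end{enumerate}
\end{prop}

\subsection{Two line arrangements}\label{sec:arr}

Let $T_n=\Z_n^3/\langle e_1+e_2+e_3\rangle$, with $S_3$ permuting the $e_i$. The covering $x_i=y_i^n$ corresponds to the surjection
$$
\kappa_n:M\to T_n\rtimes S_3,\qquad R_1\mapsto(12),\quad R_2\mapsto(23),\quad A\mapsto e_3.
$$
It sends $B$ to $-e_1$ and $Z$ to the identity.

For $p=10,18$ and $k=3$ we have $l=3d$, so $\kappa_3$ descends to $G(p,3)$. Its kernel $\Lambda_p$ has index $54$. The lines $x_i=x_j$ pull back to the \emph{dual Hesse arrangement}
$$
L_{i,j}:\ y_{i+1}=\omega^jy_{i+2},\qquad (i,j)\in\F_3^2.
$$
The singular points of this arrangement are twelve triple points, and three lines are concurrent exactly when their indices form an affine line in $\F_3^2$. The orbifold $\Lambda_p\backslash\CH^2$ is the plane blown up at these twelve points, with weight $p/2$ on the nine lines and weight $d$ on the exceptional curves.

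The group $W=M/\langle\langle R_1^3,A^2\rangle\rangle$ is the Shephard--Todd group $G_{26}$ modulo its center, that is, the Hessian group of order $216$. In $W$, the elements $Z$ and $B$ have orders $2$ and $3$. Since $G_{26}$ has the same discriminant as the Coxeter group of type $B_3$~\cite{OS}, the corresponding branched cover of $\CP^2/S_3$ is $\CP^2$, with the linear action of $W$. The curve with meridian $A$ pulls back to the dual Hesse arrangement. The curve with meridian $R_1$ pulls back to the twelve lines of the \emph{Hesse arrangement}.

The Hesse arrangement has twelve double points, lying over the vertices, and nine quadruple points, lying over $(1:1:1)$. The quadruple points and the twelve lines form an affine plane $\F_3^2$, on which $W$ acts as $\F_3^2\rtimes SL(2,\F_3)$, see~\cite{AD}. In particular, the kernel $\Lambda'$ of $G(9,2)\to W$ uniformizes the plane blown up at the nine quadruple points, with weight $3$ on the twelve lines and on the exceptional curves.

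We will use the following inclusions.

\begin{prop}[Sauter~\cite{Sau}, see also~\cite{DMbook}]\label{prop:sauter}
Up to isomorphism,
\begin{enumerate}
\item $G(10,5)$, $G(12,4)$, $G(18,3)$ have index $4$ in $G(10,2)$, $G(12,2)$, $G(18,2)$ respectively;
\item $G(9,3)$, $G(10,3)$, $G(18,3)$ have index $4$ in $G(3,9)$, $G(3,10)$, $G(3,18)=G(3,9)$ respectively.
\end{enumerate}
\end{prop}

Part (1) comes from the isomorphism of $G(p,2)$ with the $S_4$-symmetric Deligne--Mostow group having four weights equal to $1/2-1/p$. For even $p$, the subgroup corresponding to $S_3\subset S_4$ is $G(p,p/2)$. Part (2) comes from the degree four map $\CP^2/(T_3\rtimes S_3)\to\CP^2/W$.

\section{A parity condition}

\begin{lem}\label{lem:parity}
Let $H$ be a torsion-free subgroup of finite index $N$ in a group $\Gamma$. Let $C\subset\Gamma$ be a subgroup, and $F$ a normal subgroup of $C$ of finite order $r$. Suppose that $g_1,g_2,g_3\in C/F$ have finite orders $n_1,n_2,n_3$, and that $g_1g_2g_3=1$. Then
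$$
\frac Nr\left(3-\frac1{n_1}-\frac1{n_2}-\frac1{n_3}\right)\in2\Z.
$$
\end{lem}

\begin{pf}
Finite subgroups of $\Gamma$ act freely on $\Gamma/H$. So the set $\Omega$ of $F$-orbits in $\Gamma/H$ has $N/r$ elements, and $C/F$ acts on it. The preimage of $\langle g_i\rangle$ in $C$ is finite, hence $\langle g_i\rangle$ acts freely on $\Omega$. Thus $g_i$ has $N/(rn_i)$ cycles of length $n_i$, and is a product of $(N/r)(1-1/n_i)$ transpositions. The product $g_1g_2g_3$ is trivial, hence even.
\end{pf}

To prove Theorem~\ref{thm:no}, we apply the lemma with the data in Table~\ref{tab:parity}.
\begin{itemize}
\item For the Mostow groups in the first four rows, take $C=\langle R_1,R_2\rangle$ and $F=\langle Z\rangle$. The conclusion is that $6d^2$ divides $N$.
\item For the other Mostow groups, take $C=\langle R_2,A\rangle$ and $F=\langle B\rangle$. The conclusion is that $2l^2$ divides $N$.
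\item For $\Sc(p,\sigma_1)$, take $C=\Gamma$, $F=1$ and the elements $R_1$, $J$, $(R_1J)^{-1}$.
\item For the five remaining groups, $C$ is generated by a pair of reflections as in section~\ref{sec:pairs}, with $(p,q)=(8,3)$, $(12,3)$, $(6,4)$ or $(4,5)$, and $F$ is its center.
\end{itemize}
In every row, the last entry contains a higher power of $2$ than $\Lo$ does. Since $\Lo$ also divides $N$, so does $2\Lo$. This proves Theorem~\ref{thm:no}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Groups & $\Lo$ & $(r;n_1,n_2,n_3)$ & Divisor of $N$\\
\hline
$\Gamma(7,9/14)$, $\Gamma(7,13/42)$ & 588, 5292 & $(14;2,3,7)$ & 1176\\
$\Gamma(8,7/24)$, $\Gamma(8,1/8)$, $\Sc(8,\bar\sigma_4)$ & 1728, 192, 1344 & $(8;2,3,8)$ & 384\\
$\Gamma(9,11/18)$, $\Gamma(9,5/18)$ & 972, 972 & $(6;2,3,9)$ & 216\\
$\Gamma(12,1/4)$, $\Gamma(12,1/12)$, $\Sc(12,\bar\sigma_4)$ & 144, 432, 3024 & $(4;2,3,12)$ & 96\\
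\hline
$\Gamma(5,1/5)$ & 1200 & $(20;2,4,5)$ & 800\\
$\Gamma(6,1/6)$ & 144 & $(12;2,4,6)$ & 288\\
$\Gamma(6,0)$, $\Tc(6,{\bf E}_2)$, $\Sc(6,\bar\sigma_4)$ & 36, 36, 252 & $(6;2,6,6)$ & 72\\
$\Gamma(3,1/12)$ & 1728 & $(24;2,3,8)$ & 1152\\
$\Gamma(4,0)$ & 192 & $(8;2,4,8)$ & 128\\
$\Gamma(3,0)$ & 144 & $(12;2,3,12)$ & 288\\
$\Sc(4,\sigma_5)$ & 720 & $(4;2,4,5)$ & 160\\
$\Sc(3,\sigma_1)$ & 72 & $(1;3,3,8)$ & 48\\
$\Sc(6,\sigma_1)$ & 72 & $(1;6,3,8)$ & 16\\
\hline
\end{tabular}
\smallskip
\caption{The parity condition.}\label{tab:parity}
\end{table}

\section{Methods for finding subgroups}

\subsection{Abelian covers}\label{sec:abelian}

Let $\Lambda$ be one of the groups $\Lambda_p$, $\Lambda'$ of section~\ref{sec:arr}. It is generated by meridians of the lines of the arrangement. As in~\cite{KK}, a homomorphism $\varphi$ from $\Lambda$ to an abelian group is given by its values $\varphi(L)$ on these meridians. Its value on the meridian of an exceptional curve $E$ is then
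$$
\varphi(E)=\sum_{L\text{ meets }E}\varphi(L).
$$
The only constraints are that $\sum_L\varphi(L)=0$, and that the value on each curve is killed by the weight of that curve.

Suppose all weights equal a prime $n$, and $\varphi$ takes values in an $\F_n$-vector space. If $\varphi(D)$ and $\varphi(D')$ are linearly independent whenever two weighted curves $D,D'$ cross, then $\varphi$ is injective on every isotropy group, so $\ker\varphi$ is torsion-free.

\subsection{Correcting a character over a surface group}

By~\cite{EEK}, a cocompact Fuchsian group $\Delta$ has a torsion-free subgroup of index $n$ if and only if $n$ is divisible by the order of every elliptic element and $n\chi^{orb}(\Delta)$ is even. In particular $\Delta(3,3,9)$ and $\Delta(2,3,8)$ contain surface groups of index $9$ and $48$ respectively. We combine this with the following lemma, where $\mu_r$ is the group of $r$-th roots of unity.

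\begin{lem}\label{lem:surface}
Let $\pi:G\to\Sigma$ be a surjection onto the fundamental group of a closed orientable surface. Let $\lambda:G\to\C^*$ be a character with $\lambda(\ker\pi)\subset\mu_r$. If $\ker\pi\cap\ker\lambda$ is torsion-free, then $G$ has a torsion-free subgroup of index at most $r$.
\end{lem}

\begin{pf}
The character $\lambda^r$ factors through $\Sigma$. Since $H_1(\Sigma,\Z)$ is free, $\lambda^r=(\nu\circ\pi)^r$ for some character $\nu$ of $\Sigma$. Let $H$ be the kernel of $\lambda/(\nu\circ\pi):G\to\mu_r$. An element of finite order in $H$ lies in $\ker\pi$, because $\Sigma$ is torsion-free. It then lies in $\ker\lambda$ as well, so it is trivial.
\end{pf}

\subsection{Maps to quotients of the braid group}\label{sec:rho}

Let $Br_3=\langle s,t\mid\br_3(s,t)\rangle$, with central element $z=(st)^3$. We have $(ts^2)^2=(st^2)^2=z$ and $(sts^2)^3=z^2$. These identities show that there is a homomorphism
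$$
\rho:M\to Br_3/\langle z^8\rangle,\qquad R_1\mapsto s,\quad R_2\mapsto t,\quad A\mapsto s^2z^2,
$$
and that $\rho(B)=z^5$ and $\rho(Z)=z$.

The Shephard--Todd group $G_8=Br_3/\langle\langle s^4\rangle\rangle$ has order $96$. It is generated by
$$
s=\begin{pmatrix}i&0\\0&1\end{pmatrix},\qquad t=\frac12\begin{pmatrix}i+1&i-1\\ i-1&i+1\end{pmatrix},\qquad\text{with}\quad t^2=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\quad z=i\cdot\mathrm{Id}.
$$
We denote by $\alpha:M\to G_8$ the homomorphism induced by $\rho$. Thus $\alpha(A)=-s^2$ and $\alpha(B)=\alpha(Z)=i$.

\section{Subgroups of minimal index}\label{sec:constructions}

All lattices in this section are cocompact, so it suffices to find torsion-free subgroups.

\subsection{The group $\Gamma(18,2/9)=G(18,3)$}

Here $l=9$ and $d=3$.

\begin{prop}\label{prop:18}
We have $m(G(18,3))\le486$.
\end{prop}

\begin{pf}
Put $\Lambda=\Lambda_{18}$, $P=R_1R_2$ and $G=\Lambda\langle P\rangle$. The element $P$ permutes the coordinates $y_i$ cyclically, and $G$ has index $18$ in $G(18,3)$.

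Define $f:\Lambda\to\Z_9$ by
$$
f(L_{i,0})=1,\qquad f(L_{i,1})=f(L_{i,2})=-2.
$$
These nine values add up to $-9=0$. At a triple point where $j$ is constant, $f(E)=3$. At every other triple point, including the coordinate vertices, $j$ takes all three values and $f(E)=-3$. The weights are $9$ on the lines and $3$ on the exceptional curves, so $f$ is well defined.

The homomorphism $f$ is invariant under conjugation by $P$. Moreover $P^3=Z$ is a meridian of the exceptional curve over $y=(1:1:1)$, so $f(P^3)=3$. Hence $f$ extends to $G$ by $f(gP^n)=f(g)+n$, for $g\in\Lambda$.

We also use the forgetful map (compare~\cite{Der})
$$
\pi:G(18,3)\to Br_3/\langle\langle z,s^{18}\rangle\rangle=\Delta(2,3,18),\qquad R_1\mapsto s,\quad R_2\mapsto t,\quad A\mapsto1.
$$
It satisfies $\pi(B)=t^2$ and $\pi(Z)=1$. The image $\pi(G)$ is the index two subgroup $\langle s^2,st\rangle=\Delta(3,3,9)$. The projection to $S_3$ factors through $\pi$, so the group $K=G\cap\ker\pi$ is contained in $\Lambda$.

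Let $h:\Delta(2,3,18)\to\Z_3$ send $s$ and $t$ to $2$. Then $h\circ\pi$ takes the value $1$ on $P$, and on the meridians of the lines, which are conjugates of $R_1^2$. These elements generate $G$, so $f\equiv h\circ\pi\pmod 3$. In particular $f(K)\subset3\Z_9$.

We claim that $K\cap\ker f$ is torsion-free. An element of finite order in $\Lambda$ can be written as $g=\gamma^a\varepsilon^b$, where $\gamma$ and $\varepsilon$ are commuting meridians of a line and of an exceptional curve, of orders $9$ and $3$. Suppose that $\pi(g)=1$ and $f(g)=0$. There are two cases.
\begin{itemize}
\item The exceptional curve does not lie over a vertex. Then $(\gamma,\varepsilon)$ is conjugate in $G(18,3)$ to $(R_1^2,Z)$. From $\pi(g)=1$ we get $9\mid a$. Then $0=f(g)=\pm3b$ gives $3\mid b$.
\item The exceptional curve lies over a vertex. Then $(\gamma,\varepsilon)$ is conjugate to $(R_2^2,B^3)$, and $\pi(g)=1$ gives $a\equiv-3b\pmod9$. Since $f(\gamma)\equiv1\pmod3$ and $f(\varepsilon)=-3$, we get $0=f(g)=-6b$. Hence $3\mid b$ and $9\mid a$.
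\end{itemize}
In both cases $g=1$, which proves the claim.

Now let $\Sigma\subset\Delta(3,3,9)$ be a surface group of index $9$. Apply Lemma~\ref{lem:surface} to $G\cap\pi^{-1}(\Sigma)$, with $\lambda=e^{2\pi if/9}$ and $r=3$. We get a torsion-free subgroup of index at most $18\cdot9\cdot3=486$.
\end{pf}

\subsection{The group $\Gamma(10,4/15)=G(10,3)$}

\begin{prop}\label{prop:10}
We have $m(G(10,3))\le1350$.
\end{prop}

\begin{pf}
All weights of $\Lambda_{10}$ are equal to $5$. Since $1350=54\cdot25$, it suffices to find $\varphi:\Lambda_{10}\to\F_5^2$ with torsion-free kernel. Examples are given in section~4 of~\cite{KK}; here is one that is quick to check.

Put $\varphi(L_{0,0})=(2,0)$. Put $\varphi(L_{i,j})=(1,1)$ if exactly one of $i,j$ is zero, and $\varphi(L_{i,j})=(1,-1)$ if neither is. The total sum is $(10,0)=0$. An affine line through the origin of $\F_3^2$ carries the values $(2,0),(1,\epsilon),(1,\epsilon)$, with $\epsilon=\pm1$. Their sum $(4,2\epsilon)$ is independent of each of them. Any other affine line carries both of the values $(1,\pm1)$. Its sum is $(3,1)$ or $(3,-1)$, which is independent of each of these. We conclude by section~\ref{sec:abelian}.
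\end{pf}

\subsection{The group $\Gamma(12,7/12)=G(12,2)$}

Here $l=-12$ and $d=4$. As in the classical argument with two congruence conditions, we use separate finite quotients for the primes $2$ and $3$.

\begin{prop}\label{prop:12}
We have $m(G(12,2))\le864$.
\end{prop}

\begin{pf}
The map $\alpha$ descends to $G(12,2)$. So does the homomorphism $\beta:M\to\F_3^2\rtimes SL(2,\F_3)$ given by
$$
\beta(R_1)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\beta(R_2)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad\beta(A):v\mapsto e_1-v.
$$
Indeed, $\beta(R_1)$ fixes $e_1$; both $\beta(R_2A)^2$ and $\beta(AR_2)^2$ equal $v\mapsto e_2+\beta(R_2)^2v$; the linear part $Q$ of $\beta(R_1R_2A)$ satisfies $Q^2+Q+1=0$; and $\beta(Z)=-1$.

We go through Proposition~\ref{prop:isotropy}. The group $\langle R_2,A\rangle$ is the wreath product $\Z_{12}^2\rtimes\Z_2$. Its base is generated by $R_2$ and $AR_2A$, whose product is $B$. So every element of prime order in $G(12,2)$ has order $2$ or $3$.

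Every involution is conjugate to one of
$$
R_1^6,\quad A,\quad R_1^6A,\quad B^6,\quad Z^2,\quad R_1^6Z^2.
$$
Their images under $\alpha$ are $s^2,-s^2,-1,-1,-1,-s^2$, all non-trivial.

Every element of order $3$ is conjugate into $\langle R_2^4,B^4\rangle\cong\Z_3^2$, $\langle R_1R_2A\rangle$ or $\langle(R_1R_2)^4\rangle$. The image of the first group under $\beta$ is generated by $\beta(R_2)$ and the translation by $e_2$, so it has order $9$. The other two groups also inject, because $\beta(R_1R_2)=-Q$ and $Q$ has order $3$.

Let $P_3$ be a Sylow $3$-subgroup of $G_8$, and $P_2$ a Sylow $2$-subgroup of $\F_3^2\rtimes SL(2,\F_3)$. Then $\alpha^{-1}(P_3)$ contains no involution, and $\beta^{-1}(P_2)$ contains no element of order $3$. Their intersection is torsion-free, of index at most $32\cdot27=864$.
\end{pf}

\subsection{The group $\Gamma(9,11/18)=G(9,2)$}

\begin{prop}\label{prop:9}
We have $m(G(9,2))\le1944$.
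\end{prop}

\begin{pf}
Use coordinates $(x,y)\in\F_3^2$ for the quadruple points of the Hesse arrangement. Label its twelve lines by
$$
V_a=\{x=a\},\qquad N_{a,c}=\{y=ax+a^2+a+c\},\qquad a,c\in\F_3.
$$
The element $u\in W$ given by $u(x,y)=(x+1,y+x)$ has order $3$. It sends $V_a$ to $V_{a+1}$ and $N_{a,c}$ to $N_{a+1,c}$. Let $G$ be the preimage of $\langle u\rangle$ in $G(9,2)$. It has index $72$, and $G/\Lambda'=\langle u\rangle$.

Define $\varphi:\Lambda'\to\F_3^3$ by
$$
\varphi(V_a)=(a,1,0),\qquad\varphi(N_{a,c})=(ac,c,1).
$$
These twelve vectors span $\F_3^3$ and add up to zero. The lines through $(x,y)$ are $V_x$ and the three lines $N_{a,c_a}$ with $c_a=y-ax-a^2-a$. We have $\sum_ac_a=1$ and $\sum_aac_a=x+1$, so the exceptional curve over $(x,y)$ has value $(2x+1,2,0)$. This vector is independent of $(x,1,0)$ and of each $\varphi(N_{a,c})$.

The double points correspond to pairs of parallel lines in $\F_3^2$, namely $V_a,V_{a'}$ or $N_{a,c},N_{a,c'}$. Their values are also independent. Hence $K=\ker\varphi$ is torsion-free.

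Let $U(v_1,v_2,v_3)=(v_1+v_2,v_2,v_3)$. Then $\varphi(uL)=U\varphi(L)$ for every line $L$. So $K$ is normal in $G$, and $G/K$ is an extension of $\langle u\rangle$ by $\F_3^3$ in which $u$ acts by $U$.

The element $u$ preserves no line of the arrangement and fixes no quadruple point. Having odd order, it fixes no double point either. So it has no fixed point on the arrangement. In particular it has no line of fixed points, and it has exactly three fixed points in $\CP^2$. The stabilizer in $G$ of a point of $\CH^2$ above one of these has order $3$. It follows that elements of order $3$ in $G$ lying over $u$ exist, and that they form at most three $\Lambda'$-conjugacy classes.

Since $1+U+U^2=0$, all $27$ elements of $G/K$ over $u$ have order $3$. Since $U-1$ has rank one, they form nine classes under conjugation by $\F_3^3$. We can therefore choose one of them, say $w$, that is not the image of an element of order $3$ in $G$. As $K$ is torsion-free, so is the preimage of $\langle w\rangle$ in $G$. Its index in $G(9,2)$ is $72\cdot27=1944$.
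\end{pf}

\subsection{The group $\Gamma(8,1/8)=G(8,4)$}

Here $l=d=8$.

\begin{prop}\label{prop:8}
We have $m(G(8,4))\le384$.
\end{prop}

\begin{pf}
Let $C=\langle R_1,R_2\rangle\subset G(8,4)$. Since $R_1^8=Z^8=1$, the map $\rho$ of section~\ref{sec:rho} induces a retraction $G(8,4)\to C$, with $A\mapsto R_1^2Z^2$ and $B\mapsto Z^5$.

By Proposition~\ref{prop:isotropy}, every subgroup of prime order is conjugate either into $C$, or to the group generated by one of
$$
A^2,\quad R_1^4A^2,\quad B^4,\quad R_2^4B^4,\quad A^2B^4,\quad R_1R_2A.
$$
The images of the first five elements are $R_1^4Z^4$, $Z^4$, $Z^4$, $R_2^4Z^4$ and $R_1^4$, all non-trivial. The image of the last one projects to a $3$-cycle in $S_3$. So the retraction has torsion-free kernel, and it suffices to find a torsion-free subgroup of index at most $384$ in $C$.

Normalize the matrices of $C$ so that they fix a polar vector to the mirror of $Z$. This embeds $C$ in $U(1,1)$, where $Z$ becomes a scalar of order $8$. Let $\pi:C\to\Delta(2,3,8)\subset PU(1,1)$ be the projection, and let $\Sigma\subset\Delta(2,3,8)$ be a surface group of index $48$.

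Like every torsion-free Fuchsian group, $\Sigma$ admits a lift $j:\Sigma\to SU(1,1)$. The formula $g=\lambda(g)\,j(\pi(g))$ defines a character $\lambda$ of $\pi^{-1}(\Sigma)$, which is injective on $\ker\pi=\langle Z\rangle$. Lemma~\ref{lem:surface} gives a torsion-free subgroup of index at most $48\cdot8=384$.
\end{pf}

\subsection{The group $\Gamma(4,0)=G(4,8)$}

Here $l=8$ and $d=-4$.

\begin{prop}\label{prop:4}
We have $m(G(4,8))\le384$.
\end{prop}

\begin{pf}
Let $G_8$ act on $T_8$ through $S_3$, by $s\mapsto(12)$ and $t\mapsto(23)$. Then $s^2$, $t^2$ and $z$ act trivially. The maps $\kappa_8$ and $\alpha$ descend to $G(4,8)$, and they combine to give
$$
\psi:G(4,8)\to T_8\rtimes G_8,\qquad R_1\mapsto(0,s),\quad R_2\mapsto(0,t),\quad A\mapsto(e_3,-s^2).
$$
We have $\psi(B)=(-e_1,i)$, and $\psi$ maps $\langle R_1,R_2\rangle$ isomorphically onto $G_8$. Also $\psi(R_1R_2A)\ne1$. By Proposition~\ref{prop:isotropy}, every element of odd prime order has order $3$ and has non-trivial image.

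Involutions that are not conjugate into $\langle R_1,R_2\rangle$ are conjugate to one of $A^4$, $B^4$, $A^4B^4$, $R_1^2A^4$, $R_2^2B^4$. Hence the image of any involution is conjugate to
\begin{equation}\label{eq:inv}
(0,w)\text{ with }w\ne1,\qquad (4e_3,1),\qquad\text{or}\qquad(4e_3,s^2).
\end{equation}

Put $x=(2e_1,st^2)$ and $y=(4e_1,s^2)$. We compute
$$
x^2=(-2e_3,i),\qquad x^4=(4e_3,-1),\qquad x^8=y^2=1,\qquad xyx^{-1}=(4e_2,-s^2)=x^4y.
$$
So $S=\langle x,y\rangle$ has order $16$. Since $(x^jy)^2=x^{6j}$, its involutions are $x^4$, $y$ and $xyx^{-1}$.

We claim that none of these is conjugate to an element in~\eqref{eq:inv}. The conjugates of $x^4$ and $y$ are $(h\cdot4e_3,-1)$ and $(h\cdot4e_1,hs^2h^{-1})$, with $h\in G_8$. Both coordinates are non-trivial, so the only possibility is that $hs^2h^{-1}=s^2$ and $h\cdot4e_1=4e_3$. The first equation makes $h$ diagonal. The monomial matrices in $G_8$ form a proper subgroup containing $\langle s,t^2\rangle$, which has order $32$ and index $3$. Hence $h\in\langle s,t^2\rangle$, so $h$ fixes $e_3$. This contradicts the second equation and proves the claim.

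Therefore $\psi^{-1}(S)$ is torsion-free, of index at most $64\cdot96/16=384$.
\end{pf}

\section{Summary of the results for all groups}\label{sec:summary}

\subsection{Proof of Theorem~\ref{thm:yes}}

Propositions~\ref{prop:18}, \ref{prop:10} and~\ref{prop:12} deal with $\Gamma(18,2/9)$, $\Gamma(10,4/15)$ and $\Gamma(12,7/12)$. By~\cite{Der}, the group $\Gamma(10,0)=G(10,5)$ has a torsion-free subgroup of index $150$. Proposition~\ref{prop:sauter} now gives torsion-free subgroups
\begin{itemize}
\item of index $4\cdot150=600$ in $G(10,2)=\Gamma(10,3/5)$;
\item of index at most $4\cdot486=1944$ in $G(18,2)=\Gamma(18,5/9)$ and in $G(3,9)=\Gamma(3,1/18)$;
\item of index at most $4\cdot1350=5400$ in $G(3,10)=\Gamma(3,1/30)$.
\end{itemize}
For the seven groups, in the order of Table~\ref{tab:min}, the pairs $(L,L\chi)$ are
$$
(600,15),\ (288,7),\ (648,13),\ (450,37),\ (162,13),\ (648,13),\ (1800,37).
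$$
So each of our upper bounds equals $\Lo$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:twice}}

By Theorem~\ref{thm:no}, it suffices to show that $m(\Gamma)\le2\Lo$. Propositions~\ref{prop:9}, \ref{prop:8} and~\ref{prop:4} do this for $\Gamma(9,11/18)$, $\Gamma(8,1/8)$ and $\Gamma(4,0)$.

If $\Gamma'\subset\Gamma$ are lattices, then intersecting with $\Gamma'$ shows that $m(\Gamma')\le m(\Gamma)$. Proposition~\ref{prop:sauter} and Theorem~\ref{thm:yes} therefore give
$$
m(\Gamma(9,5/18))\le m(G(3,9))=1944,\qquad m(\Gamma(12,1/12))\le m(G(12,2))=864.
$$
Finally, the tables of~\cite{Der} contain neat subgroups of index $72$ in $\Gamma(6,0)$ and in $\Tc(6,{\bf E}_2)$, and of index $6048$ in $\Sc(12,\bar\sigma_4)$.\hfill$\Box$

\subsection{The remaining groups}

Together with~\cite{Der}, our results show that the obvious lower bound is realized for $24$ of the $62$ groups and fails for $21$. They give the exact value of $m(\Gamma)$ for $32$ groups, compared with $17$ in~\cite{Der}. Our methods do not decide whether the bound is realized for
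\begin{itemize}
\item $\Sc(3,\bar\sigma_4)$, $\Sc(4,\bar\sigma_4)$, $\Sc(5,\bar\sigma_4)$, $\Sc(2,\sigma_5)$, $\Sc(3,\sigma_{10})$, $\Sc(4,\sigma_{10})$;
\item $\Tc(4,{\bf S}_2)$, $\Tc(5,{\bf S}_2)$, $\Tc(2,{\bf H}_1)$, $\Tc(2,{\bf H}_2)$, $\Tc(3,{\bf H}_2)$;
\item $\Gamma(5,7/10)$, $\Gamma(8,5/8)$, $\Gamma(5,11/30)$, $\Gamma(3,7/30)$, $\Gamma(4,3/20)$, $\Gamma(3,5/42)$.
\end{itemize}
For $\Gamma(5,7/10)$ and $\Tc(2,{\bf H}_2)$, as for the group $\Gamma(3,0)$ of Theorem~\ref{thm:no}, a torsion-free subgroup of index $\Lo$ would give an arithmetic ball quotient of Euler characteristic $3$. These three cases therefore fall within the scope of the computer searches of Cartwright and Steger~\cite{CS}, which we have not used.

\end{document}
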